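\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\bu}{\mathbf u}
\newcommand{\bA}{\mathbf A}

\title{A short proof of the band structure of the Ruelle spectrum\\ for contact Anosov flows}
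\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a contact Anosov vector field and $V$ a smooth potential. We give a short proof of the theorem of Faure and Tsujii on the Ruelle-Pollicott spectrum of $A=-X+V$: the resonances lie asymptotically in vertical bands, the resolvent is uniformly bounded between the bands, and every isolated band satisfies a Weyl law. The proof holds in any dimension and uses only the continuity of the stable and unstable distributions. We rescale the manifold so that it converges to the Heisenberg group. In the limit, the bands come from Taylor's formula on the unstable space.
\end{abstract}

\section{Introduction}

This paper concerns the high frequency spectrum of the operator $A=-X+V$, where $X$ generates a contact Anosov flow on a closed manifold $M$ of dimension $2d+1$. On suitable spaces of distributions, $A$ has discrete spectrum \cite{BL,FS}. These eigenvalues, the Ruelle-Pollicott resonances, control correlation functions at large time. Faure and Tsujii announced in \cite{FT13} that they are arranged in vertical bands, with a bounded resolvent in the gaps and a density of order $|\Im z|^d$ in each isolated band. This is Theorem \ref{thm:main} below, and our purpose is to prove it by a short argument.

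The band structure was first found for prequantum maps \cite{F07,FT15}. For flows, the right edge of the first band is due to Tsujii \cite{Ts}; see also \cite{NZ}. The upper bound on the density is due to Datchev, Dyatlov and Zworski \cite{DDZ}. The first band for the potential $\frac12\mathrm{div}X_{|E_u}$ is treated in \cite{FT17}. The general theory is in \cite{FT24}, which rests on the wave packet calculus of \cite{FT23}. It also gives finer results that we do not address, such as the concentration of resonances in the first band. Ceki\'c and Guillarmou \cite{CG}, following Dyatlov \cite{Dy}, gave a short proof by defect measures for the first band in dimension $3$. They obtain a part of the first gap and polynomial resolvent bounds, and no Weyl law.

The proof below needs no escape function, no wave packet transform, no approximate band projectors and no H\"older exponents. It uses none of the results just quoted. Its tools are the classical pseudodifferential calculus on $\R^n$ (once, in Lemma \ref{lem:LY}) and textbook facts on semigroups and Schatten classes.

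Several ideas are borrowed. The reduction to a dilation of $L^2(\R^d)$, and the role of Taylor's formula, come from \cite{F07,FT15}. The argument by contradiction with a limit object follows \cite{Dy,CG}. The approximation by the Heisenberg group goes back to Folland and Stein \cite{FoSt}, and our limit is a relative of the operator valued defect measures of \cite{FF}. The norms defined by cones are those of Baladi and Tsujii \cite{BT}, averaged in time as in \cite{AB}. For the Weyl law we write a group generator as a bounded perturbation of a skew-adjoint operator, as in \cite{Ha}, and compare the two spectra in the spirit of \cite{MM,Sj}.

\section{Contact Anosov flow and transfer operator}

\begin{defn}
A smooth vector field $X$ on a closed Riemannian manifold $M$, with flow $\phi_t$, is \textbf{Anosov} if there is a continuous invariant splitting $TM=E_u\oplus E_s\oplus\R X$ with
\[
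\|d\phi_t|_{E_s}\|+\|d\phi_{-t}|_{E_u}\|\le Ce^{-\lambda t},\qquad t\ge0,
\]
for some $C,\lambda>0$. It is \textbf{contact} if the one form $\alpha$ with kernel $H=E_u\oplus E_s$ and $\alpha(X)=1$ is smooth and $\sigma=d\alpha|_H$ is symplectic.
\end{defn}

The flow preserves $\alpha$ and the volume $dx=|\alpha\wedge(d\alpha)^d|/d!$. The spaces $E_u,E_s$ are Lagrangian, so $p\cdot q:=\sigma(q,p)$, for $q\in E_u$ and $p\in E_s$, identifies $E_s$ with $E_u^*$. We give $E_s$ the dual norm and declare $E_u\perp E_s$. With $J_t(x)=d\phi_t(x)|_{E_u}$ we have $d\phi_t(q,p)=(J_tq,J_t^{-T}p)$.

\begin{defn}
Let $V\in C^\infty(M;\R)$ and $V_t(x)=\int_0^tV(\phi_sx)ds$. The \textbf{transfer operator} $\cL^t=e^{tA}$, $A=-X+V$, is given by $(\cL^tu)(\phi_tx)=e^{V_t(x)}u(x)$. The \textbf{resonances} are the poles of the meromorphic continuation of $\cR(z)=(z-A)^{-1}:C^\infty(M)\to\mathcal D'(M)$ from $\Re z\gg1$. The multiplicity is the rank of the residue.
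\end{defn}

The Birkhoff integral of the damping function $D=V-\frac12\mathrm{div}X_{|E_u}$ is $D_t=V_t-\frac12\log|\det J_t|$. For $k\ge0$ put
\begin{equation}\label{eq:gamma}
\gamma_k^+=\lim_{t\to\infty}\frac1t\sup_M\big(D_t+k\log\|J_t^{-1}\|\big),\qquad
\gamma_k^-=\lim_{t\to\infty}\frac1t\inf_M\big(D_t-k\log\|J_t\|\big).
\end{equation}
The limits exist by subadditivity, and $\gamma_{k+1}^\pm\le\gamma_k^\pm-\lambda$.

\section{Band spectrum}

\begin{thm}[\textbf{``bands, gaps and Weyl law''}]\label{thm:main}
For every $\Lambda>0$ there is a Hilbert space $\cH$, with $C^\infty(M)\subset\cH\subset\mathcal D'(M)$, on which $\cL^t$ is a strongly continuous semigroup and the spectrum of $A$ in $\Re z>-\Lambda$ consists of the resonances. For every $\varepsilon>0$, with $\mathbf B_k=[\gamma_k^--\varepsilon,\gamma_k^++\varepsilon]+i\R$, the following holds.
\begin{enumerate}
\item Only finitely many resonances with $\Re z>-\Lambda$ lie outside $\bigcup_k\mathbf B_k$.
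\item There is $c$ such that $\|(z-A)^{-1}\|_{\cH}\le c$ if $\Re z>-\Lambda$, $|\Im z|>c$ and $z\notin\bigcup_k\mathbf B_k$.
\item The number of resonances with $\Re z\ge-\Lambda$ and $|\Im z-b|\le1$ is $O(\langle b\rangle^d)$.
\item Suppose that $\mathbf B_k$ is isolated: $\gamma_{k+1}^+<\gamma_k^-$ and, if $k\ge1$, $\gamma_k^+<\gamma_{k-1}^-$. Then there is $c$ such that, for $|b|>c$, at least $|b|^d/c$ resonances in $\mathbf B_k$ satisfy $|\Im z-b|\le c$.
\end{enumerate}
In particular, for $0<\varepsilon\le1$ and $b\to\infty$, an isolated band obeys the \textbf{Weyl law}
\[
\sharp\{z_j\in\mathbf B_k,\ b<\Im z_j<b+b^\varepsilon\}\asymp b^{d+\varepsilon},
\]
and the upper bound holds for every band.
\end{thm}

\begin{rem}
This is Theorem 5.1 of \cite{FT13}, with $\Lambda=C\lambda$. In \eqref{eq:gamma} both terms refer to the same orbit segment, as in \cite{FT24}. The absolute values printed in \cite{FT13} must be omitted, as the case $\gamma_k^\pm=-\frac12-k$ of a hyperbolic surface shows. The last assertion follows from 3 and 4 by subdividing the window.
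\end{rem}

\subsection*{Outline of the proof}

\paragraph{Rescaling.} At frequency $1/h$ we use charts of size $\sqrt h$ along $H$ and $h$ along $X$. Since the flow is contact, it is uniformly smooth in these charts. The usual cone estimate therefore holds uniformly in $h$ (Section \ref{sec:spaces}).

\paragraph{The limit.} A sequence of functions of frequency $1/h$, $h\to0$, defines a seminorm on distributions on $E_u$. The flow acts on this seminorm through the linear map $J_t$ (Section \ref{sec:limit}). Derivatives of order $k$ of the Dirac mass grow at rates in $[\gamma_k^-,\gamma_k^+]$. So for a quasimode outside the bands the seminorm vanishes, which is impossible (Section \ref{sec:gaps}).

\paragraph{Counting.} The upper bound is Bessel's inequality. For the lower bound we let $A$ act on a space of complete orbits, where it is skew-adjoint up to a bounded operator, and we compare two traces (Section \ref{sec:weyl}).

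\medskip
From now on we fix $\Lambda$, put $\Lambda'=\Lambda+1$, and fix $K$ with $\gamma_{K+1}^+<-\Lambda'$. Constants are independent of $h$ unless otherwise stated. Complex conjugation commutes with $A$ and preserves all our norms, so it is enough to treat positive frequencies.

\section{Anisotropic spaces at scale $h$}\label{sec:spaces}

\subsection{Heisenberg charts}

Let $G_x=H_x\times\R$, with points $g=(v,s)=(q,p,s)$ and group law
\[
(v,s)(v',s')=\big(v+v',\,s+s'-\tfrac12\sigma(v,v')\big).
\]
The form $\alpha_0=ds+\frac12\sigma(v,dv)$ is left invariant, and $d\phi_t:G_x\to G_{\phi_tx}$ is an isomorphism. Choose a smooth connection on $TM$ preserving $H$, and put
\[
\kappa_x(v,s)=\phi_s(\exp_xv),\qquad \kappa_{x,h}(v,s)=\kappa_x(\sqrt h\,v,hs),\qquad u_x=u\circ\kappa_{x,h}.
\]
The maps $\kappa_x$ are charts on a fixed neighborhood of $0$. Geodesics that start tangent to $H$ stay so, hence $\exp_x^*\alpha$ vanishes on the radial vector field of $H_x$. Poincar\'e's homotopy formula then gives $\exp_x^*\alpha=\frac12\sigma(v,dv)+O(|v|^2)$. Therefore, in $C^\infty$ on bounded sets,
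\begin{equation}\label{eq:form}
h^{-1}\kappa_{x,h}^*\alpha=\alpha_0+o(1),\qquad \kappa_{x,h}^*dx=h^{d+1}(1+o(1))\,dg\qquad(h\to0).
\end{equation}
We identify the fibers over nearby points by parallel transport. By continuity, this respects $\sigma$, the splitting and the metric up to $o(1)$.

\begin{lem}\label{lem:chart}
Fix $R$. If $\phi_t\kappa_{x,h}(g_0)=\kappa_{x',h}(g_0')$ with $|t|,|g_0|,|g_0'|\le R$, then uniformly as $h\to0$, in $C^\infty$ on bounded sets,
\[
\kappa_{x',h}^{-1}\circ\phi_t\circ\kappa_{x,h}(g)=g_0'\cdot d\phi_t(g_0^{-1}g)+o(1).
\]
\end{lem}

\begin{proof}
The left side commutes with translations in $s$, so it has the form $(F(v),s+\theta(v))$. Here $F(v)=h^{-1/2}\tilde F(\sqrt h\,v)$, with $\tilde F$ in a bounded set of smooth maps and $d\tilde F(0)=d\phi_t+o(1)$. Thus $F(v)=v_0'+d\phi_t(v-v_0)+o(1)$. Invariance of $\alpha$ and \eqref{eq:form} give $d\theta=\frac12\sigma(v,dv)-\frac12\sigma(F,dF)+o(1)$. The affine map on the right side preserves $\alpha_0$, so it solves the same equation, and the two maps agree at $g_0$.
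\end{proof}

Let $B_h(x,R)=\kappa_{x,h}\{|g|\le R\}$, a set of volume $O(h^{d+1})$. By the lemma, if $\phi_tB_h(x,R)$ meets $B_h(x',R)$, then $x'\in B_h(\phi_tx,R')$ and $x\in B_h(\phi_{-t}x',R')$, with $R'$ depending only on $R$.

Fix a smooth radial cutoff $\chi$ on $G_x$, supported in $|g|<1$ and equal to $1$ for $|g|\le\frac12$. Put
\[
|u|_m^2=\int_M\|\chi u_x\|_{H^m}^2\,dx .
\]
The function $\varrho(y)=h^{-d-1}\int_M\chi(\kappa_{x',h}^{-1}y)^2dx'$ equals a positive constant plus $o(1)$ in $C^\infty$ in every chart $\kappa_{x,h}$. Dividing by $\varrho$ gives a continuous partition of unity. Let $\chi_1$ be a cutoff in $|g|\le R$, let $|t|\le R$ and $\frac12\le h/h'\le2$. Inserting the partition at scale $h'$, we get
\begin{equation}\label{eq:cover}
\chi_1\cdot(\cL^tu)\circ\kappa_{x,h}=h'^{-d-1}\int_M a_{x,x'}\cdot(\chi\cdot u\circ\kappa_{x',h'})\circ F_{x,x'}\,dx',\qquad F_{x,x'}=\kappa_{x',h'}^{-1}\phi_{-t}\kappa_{x,h}.
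\end{equation}
The amplitudes $a_{x,x'}$ and the maps $F_{x,x'}^{\pm1}$ are bounded in $C^\infty$. When either of $x,x'$ is fixed, $a_{x,x'}\ne0$ only for a set of volume $O(h^{d+1})$ of the other. By Cauchy-Schwarz,
\begin{equation}\label{eq:local}
\|\chi_1(\cL^tu)_x\|_{H^m}^2\le Ch^{-d-1}\int_{B_h(\phi_{-t}x,R')}\|\chi u_{x'}\|_{H^m}^2\,dx'.
\end{equation}
Integrating in $x$, we see that $\cL^t$ is bounded for $|\cdot|_m$ and that $|\cdot|_m$ controls the same expression with any other cutoff. In particular $|hAu|_{m-1}\le C|u|_m$. For fixed $h$, $|\cdot|_m$ is equivalent to the norm of $H^m(M)$.

\subsection{The cone estimate}

Let $\zeta=(\xi,\eta,\tau)$ be dual to $(q,p,s)$, and let $\cC_\theta=\{|\eta|+|\tau|\le\theta|\xi|\}$. For an integer $r$, put $w=\langle\zeta\rangle^r$ on $\cC_{1/2}$ and $w=\langle\zeta\rangle^{-r}$ elsewhere. Define
\[
\|f\|_w=\|w(-i\partial)f\|_{L^2},\qquad |u|_w^2=\int_M\|\chi u_x\|_w^2\,dx .
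\]

\begin{lem}\label{lem:LY}
There are $T,h_0>0$ and $r>K+d+1$ such that, for $t\in[T,2T]$ and $h,h'\le h_0$ with $\frac12\le h/h'\le2$,
\[
|\cL^tu|_w\le e^{-\Lambda'T}|u|_w+C\big(|u|_{-r-1}+|h'Au|_{-r-1}\big).
\]
The norm on the left is taken at scale $h$, and those on the right at scale $h'$.
\end{lem}

\begin{proof}
Use \eqref{eq:cover} with $\chi_1=\chi$. Write $\mathsf Tf=a\cdot f\circ F$ for the operator under the integral, and $\zeta=dF(g)^T\zeta'$ for $g\in\operatorname{supp}a$. Then $|g|,|F(g)|\le1$. Let $(\tilde\xi,\tilde\eta)$ be the components of $\zeta$ on the left invariant horizontal vector fields. They differ from $(\xi,\eta)$ by at most $|\tau|/2$, and likewise for $\zeta'$. With $\mu=h/h'$ and $J=J_t(\phi_{-t}x)$, Lemma \ref{lem:chart} gives, up to $o(1)$,
\[
\tau=\mu\tau',\qquad\tilde\xi=\sqrt\mu\,J^{-T}\tilde\xi',\qquad\tilde\eta=\sqrt\mu\,J\tilde\eta'.
\]
If $\zeta\in\cC_1$, then $|\tilde\xi'|\ge ce^{\lambda t}|\zeta|$ and $|\eta'|+|\tau'|\le C|\zeta|$. If $\zeta'\notin\cC_{1/8}$ and $|\tau'|\le|\zeta'|/100$, then $|\tilde\eta'|\ge|\zeta'|/20$, so $|\zeta|\ge ce^{\lambda t}|\zeta'|$. We can therefore fix $T$ large, and then $h_0$ small, so that:
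\begin{itemize}
\item[(i)] $\zeta\in\cC_1$ implies $\zeta'\in\cC_{1/8}$ and $|\zeta|\le|\zeta'|/4$;
\item[(ii)] $\zeta'\notin\cC_{1/8}$ and $|\tau'|\le|\zeta'|/100$ imply $|\zeta|\ge4|\zeta'|$.
\end{itemize}

We use two standard consequences of the change of variables formula and the $L^2$ bound for pseudodifferential operators \cite[\S18.1]{Ho}. Let $c,c'$ be smooth conic cutoffs and $f'=c'(-i\partial)f$. If $dF^T$ maps $\operatorname{supp}c'$ off $\operatorname{supp}c$, then $f\mapsto c(-i\partial)\mathsf Tf'$ is smoothing. If $|a|\,|\det dF|^{-1/2}|c(\zeta)|\,|\zeta|^m\le\theta|\zeta'|^m$ for $\zeta'$ in a conic neighborhood of $\operatorname{supp}c'$, with $\theta>0$, then
\[
\|c(-i\partial)\mathsf Tf'\|_{H^m}\le2\theta\|f'\|_{H^m}+C\|f'\|_{H^{m-1}}.
\]
The constants are uniform for $a,F^{\pm1}$ bounded in $C^\infty$.

Split $f=f_1+f_2+f_3$ by a smooth conic partition of unity, as follows. The frequencies of $f_1$ lie in $\cC_{1/2}$. Those of $f_2$ and $f_3$ lie outside $\cC_{1/8}$, with $|\tau|<|\zeta|/100$ for $f_2$ and $|\tau|>|\zeta|/200$ for $f_3$. Bounded frequencies only contribute $C\|f\|_{H^{-r-1}}$. Let $c$ be equal to $1$ on $\cC_{1/2}$ and supported in $\cC_1$. By (i) and (ii) respectively,
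\begin{align*}
\|c(-i\partial)\mathsf Tf\|_{H^r}&\le C_04^{-r}\|f_1\|_{H^r}+C\|f_1\|_{H^{r-1}}+C\|f\|_{H^{-r-1}},\\
\|\mathsf Tf\|_{H^{-r}}&\le C_04^{-r}\|f_2\|_{H^{-r}}+C\|f_1\|_{H^{-r}}+C\|f_3\|_{H^{-r}}+C\|f\|_{H^{-r-1}},
\end{align*}
where $C_0$ \emph{does not depend on $r$}. We interpolate the lower norms of $f_1$ between $H^r$ and $H^{-r-1}$, and use that $\partial_s$ is elliptic on the frequencies of $f_3$. This gives
\[
\|\mathsf Tf\|_w\le3C_04^{-r}\|f\|_w+C\big(\|f\|_{H^{-r-1}}+\|\partial_sf\|_{H^{-r-1}}\big).
\]
Now take $f=\chi\cdot u\circ\kappa_{x',h'}$, recall that $\partial_s$ corresponds to $h'X=h'(V-A)$, and apply Schur's test to \eqref{eq:cover}. The constant in Schur's test is independent of $r$, so it remains to take $r$ large.
\end{proof}

\begin{defn}
For $h\le h_0$, $\cH_h\subset\mathcal D'(M)$ is the completion of $C^\infty(M)$ for the norm $\|u\|_h^2=\int_0^T|\cL^tu|_w^2\,dt$.
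\end{defn}

Since $|u|_{-r-1}+|hAu|_{-r-1}\le C|u|_{-r}\le C|u|_w$, Lemma \ref{lem:LY} shows that $\cL^t$ is bounded for $|\cdot|_w$ when $t\in[T,2T]$. Hence, for some $\omega\ge0$, all $t\ge0$ and $\frac12\le h/h'\le2$,
\begin{gather}
C^{-1}|u|_{-r}\le\|u\|_h\le C|u|_r,\qquad|\cL^{2T}u|_w\le C\|u\|_h,\label{eq:compare}\\
\|\cL^tu\|_h\le Ce^{\omega t}\|u\|_h,\qquad\|\cL^Tu\|_h\le C\|u\|_{h'},\label{eq:growth}\\
\|\cL^Tu\|_h\le e^{-\Lambda'T}\|u\|_h+C\big(|u|_{-r-1}+|hAu|_{-r-1}\big).\label{eq:LY}
\end{gather}
So $\cL^t$ is a strongly continuous semigroup on $\cH_h$.

\begin{prop}[\textbf{``discrete spectrum''}]\label{prop:discrete}
For $\Re z>-\Lambda'$, the operator $z-A$ is Fredholm of index $0$ on $\cH_h$, and the spectrum there consists of the resonances. There is $N$ such that, for all $h,h'\le h_0$ and all other $z$ in this half plane,
\begin{equation}\label{eq:scale}
\|\cR(z)\|_h\le C\,(h/h'+h'/h)^N\big(1+\|\cR(z)\|_{h'}\big).
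\end{equation}
\end{prop}

\begin{proof}
Insert \eqref{eq:LY} in the identity $u=e^{-zT}\cL^Tu+\int_0^Te^{-zt}\cL^t(z-A)u\,dt$. We get, locally uniformly in $\Re z>-\Lambda'$,
\begin{equation}\label{eq:fred}
\|u\|_h\le C\|(z-A)u\|_h+C(1+h|z|)\,|u|_{-r-1}.
\end{equation}
The embedding $\cH_h\subset H^{-r-1}(M)$ is compact, so $z-A$ is semi-Fredholm. It is invertible for $\Re z>\omega$. Hence it has index $0$ and a meromorphic inverse. Since $C^\infty(M)$ is dense, the eigenvalues are the resonances, with the same multiplicities.

By \eqref{eq:growth}, for some $j\le1+|\log_2(h/h')|$, the operator $\cL^{jT}$ maps $\cH_h$ to $\cH_{h'}$ and $\cH_{h'}$ to $\cH_h$ with norm at most $C^j$. Then \eqref{eq:scale} follows from
\[
\cR(z)=\int_0^{2jT}e^{-zt}\cL^tdt+e^{-2jTz}\cL^{jT}\cR(z)\cL^{jT}.\qedhere
\]
\end{proof}

\section{The limit $h\to0$}\label{sec:limit}

Let $h_n\to0$. A sequence $\bu=(u_n)$ is \textbf{admissible} if $\|u_n\|_{h_n}+\|(A-i/h_n)u_n\|_{h_n}$ is bounded. We write $\Lim$ for the limit along a fixed free ultrafilter, and $\|\bu\|=\Lim\|u_n\|_{h_n}$.

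We consider families $\psi=(\psi_x)_{x\in M}$ of distributions on $E_u(x)$ of two kinds. A \textbf{test section} is a compactly supported function on $E_u$, smooth in the fiber variable $y$, with all $y$-derivatives continuous. A \textbf{jet of degree $j$} is a continuous family $\psi_x(\varphi)=\sum_{|\beta|=j}c_\beta(x)\partial^\beta\varphi(0)$. Let $\Psi$ be the space spanned by the test sections and the jets of degree at most $K$. Put
\begin{equation}\label{eq:psit}
\|\psi\|_*=\sup_x\sup_{\|\varphi\|_{C^{K+1}}\le1}|\psi_x(\varphi)|,\qquad
\psi^t_x(\varphi)=e^{D_t(x)}\,\psi_{\phi_tx}\big(\varphi\circ J_t(x)^{-1}\big).
\end{equation}
The map $\psi\mapsto\psi^t$ is an action of $\R$ on $\Psi$.

\begin{prop}[\textbf{``limit seminorm''}]\label{prop:nu}
Each admissible $\bu$ defines a seminorm $\nu_\bu$ on $\Psi$. It is subadditive in $\bu$, and $\nu_{(c_nu_n)}=\Lim|c_n|\,\nu_\bu$ for bounded scalars $c_n$. Moreover:
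\begin{enumerate}
\item $\nu_{\cL^t\bu}(\psi)=\nu_\bu(\psi^t)$ for $t\ge0$;
\item $\nu_\bu(\psi)\le C_R\|\bu\|\,\|\psi\|_*$ if $\psi$ is supported in $|y|\le R$;
\item if $\nu_\bu=0$, then $\Lim|u_n|_{-r-1}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: convolution operators.} Let $f$ be a compactly supported function on the bundle $G$, smooth in the fibers, with all fiber derivatives continuous. Put
\[
\Op(f)u(x)=\int_{G_x}f_x(g)\,u_x(g)\,dg .
\]
By \eqref{eq:local}, $\|\Op(f)u\|_{L^2}\le C_R\sup_x\|f_x\|_{H^r}|u|_{-r}$ if $f$ is supported in $|g|\le R$. Write $f'*f$ for the fiberwise convolution, and let
\[
f^*(g)=\overline{f(g^{-1})},\qquad f^t_x=e^{V_t(x)}f_{\phi_tx}\circ d\phi_t .
\]
Changing variables by Lemma \ref{lem:chart} produces the expected kernels, up to errors that are $o(1)$ in $C^\infty$ and have bounded support. Thus, up to $o(1)|u|_{-r}$ in $L^2(M)$,
\begin{equation}\label{eq:op}
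\Op(f')\Op(f)u=\Op(f'*f)u,\qquad(\Op(f)\cL^tu)\circ\phi_t=\Op(f^t)u .
\end{equation}
In the same way, Schur's test gives $\Op(f)^*=\Op(f^*)+o(1)$ and $\|\Op(f)\|\le\sup_x\|f_x\|_{L^1}+o(1)$ as operators on $L^2(M)$. Define
\[
Q(f,f')=\Lim\langle\Op(f)u_n,\Op(f')u_n\rangle_{L^2},\qquad\cN(f)=\cN_\bu(f)=Q(f,f)^{1/2}.
\]
We obtain
\begin{equation}\label{eq:Q}
Q(f''*f,f')=Q(f,f''^**f'),\qquad\cN(f'*f)\le\sup_x\|f'_x\|_{L^1}\,\cN(f),\qquad\cN_{\cL^t\bu}(f)=\cN_\bu(f^t).
\end{equation}

Let $\tilde f(v)=\int f(v,s)e^{-is}ds$. If $\tilde f=0$, then $f=(i-\partial_s)f_1$ with $f_1$ compactly supported. So $\Op(f)u_n=\Op(f_1)(h_nX+i)u_n\to0$ by admissibility. Hence $Q$ depends only on $\tilde f$ and $\tilde f'$, and we also write $\cN(\tilde f)$.

\emph{Step 2: extension to Schwartz functions.} By a partition of unity on $M$, we may work over an open set with a continuous orthonormal frame of $E_u$. In the second formula of \eqref{eq:Q}, let $f'$ tend to a Dirac mass at a point of $G$. This shows that $\cN$ is invariant under left translations. So $\cN(\tilde f^{v_0})=\cN(\tilde f)$, where
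\[
\tilde f^{v_0}(v)=e^{-i\sigma(v_0,v)/2}\tilde f(v_0+v).
\]
Take $\chi'\in C_c^\infty(|v|<\frac14)$ with $\int\chi'=1$. Writing $\tilde f=\int\chi'(\cdot-v_0)\tilde f\,dv_0$, we get
\begin{equation}\label{eq:pieces}
\cN(\tilde f)\le\int_{\R^{2d}}\cN(\chi'\tilde f^{v_0})\,dv_0 .
\end{equation}
The integrand is at most $C\|\bu\|\sup_x\|\chi'\tilde f_x^{v_0}\|_{H^r}$. Therefore $Q$ extends by continuity to continuous families of Schwartz functions $\tilde f_x$. The first and last formulas of \eqref{eq:Q} remain true, and so does \eqref{eq:pieces}.

\emph{Step 3: definition of $\nu_\bu$.} The group $G_x$ acts unitarily on $L^2(E_u(x))$ by the Schr\"odinger representation
\[
\rho(q,p,s)\varphi(y)=e^{i(p\cdot(y+q/2)-s)}\varphi(y+q).
\]
The operator $\hat f=\int f(g)\rho(g)dg$ has kernel $\int\tilde f(y'-y,p)e^{ip\cdot(y+y')/2}dp$. So $\tilde f\mapsto\hat f$ is an isomorphism onto the operators with Schwartz kernel. It turns convolution into composition and $f^*$ into the adjoint. We now regard $Q$ and $\cN$ as functions of $\hat f$.

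For test sections $\mathsf e,\psi$, let $\mathsf e\otimes\psi$ be the family of operators with kernel $\mathsf e(y)\psi(y')$. Put
\[
\nu_\bu(\psi)=\cN(\mathsf e\otimes\psi),\qquad\text{where }\|\mathsf e_x\|_{L^2}=1\text{ whenever }\psi_x\neq0 .
\]
\emph{This does not depend on $\mathsf e$.} Indeed, let $\mathsf e'$ be another choice and $\mathsf a=\mathsf e'\otimes\bar{\mathsf e}$. Then $\mathsf a(\mathsf e\otimes\psi)=\mathsf e'\otimes\psi$ and $\mathsf a^*\mathsf a(\mathsf e\otimes\psi)=\mathsf e\otimes\psi$, and the first formula of \eqref{eq:Q} applies.

Let $U_t\varphi=|\det J_t|^{-1/2}\varphi\circ J_t^{-1}$. This operator is unitary and $\rho(d\phi_tg)=U_t\rho(g)U_t^{-1}$, so
\[
\widehat{f^t}_x=e^{V_t(x)}\,U_t^{-1}\hat f_{\phi_tx}U_t .
\]
If $\hat f=\mathsf e\otimes\psi$, the right side is $(U_t^{-1}\mathsf e)\otimes\psi^t$. This proves 1 for test sections, and it is the origin of the term $-\frac12\log|\det J_t|$ in $D_t$.

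\emph{Step 4: proof of 2.} By 1 and \eqref{eq:compare}, we may replace $\bu$ by $\cL^{2T}\bu$ and $\psi$ by $\psi^{-2T}$. It is thus enough to prove 2 with $\Lim|u_n|_w$ in place of $\|\bu\|$. Take $\mathsf e$ radial and independent of $x$. For $\hat f=\mathsf e\otimes\psi$, Fourier inversion gives
\[
\tilde f^{v_0}(q,p)=(2\pi)^{-d}\int\psi(y)\;e^{ip_0\cdot(q-y+q_0/2)}\,\mathsf e(y-q_0-q)\,e^{-ip\cdot(y-q/2)}\,dy .
\]
Hence $\chi'\tilde f^{v_0}=0$ unless $|q_0|\le C_R$. Fix $\vartheta_0\in C_c^\infty(|s|<\frac14)$ with $\int\vartheta_0e^{-is}ds=1$. The kernel above may be differentiated $K+1$ times in $y$ at a cost $\langle p_0\rangle^{K+1}$. It follows that
\[
\vartheta_0(s)\,\chi'\tilde f^{v_0}_x=\|\psi\|_*\,\langle p_0\rangle^{K+1}\,e^{ip_0\cdot q}f_0,
\]
with $f_0$ in a bounded subset of $C_c^\infty(|g|<\frac12)$. The frequency $(p_0,0,0)$ lies on the axis of $\cC_{1/2}$, so $\|e^{ip_0\cdot q}f_0\|_{1/w}\le C\langle p_0\rangle^{-r}$. By the duality between $\|\cdot\|_w$ and $\|\cdot\|_{1/w}$,
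\[
\cN(\chi'\tilde f^{v_0})\le C_R\,\Lim|u_n|_w\;\|\psi\|_*\,\langle p_0\rangle^{K+1-r}.
\]
Since $r>K+d+1$, \eqref{eq:pieces} gives 2 for test sections. A jet of degree at most $K$ is the limit of its mollifications for $\|\cdot\|_*$. So $\nu_\bu$ extends to $\Psi$, and 1 and 2 hold there.

\emph{Step 5: proof of 3.} Finite sums of operators $\mathsf e\otimes\psi$ are dense, so $\nu_\bu=0$ implies $\cN=0$. By Rellich's theorem, for each $\epsilon>0$ there are finitely many smooth $f_j$ such that
\[
\|f\|_{H^{-r-1}}\le\epsilon\|f\|_{H^{-r}}+\sum_j\Big|\int f f_j\,dg\Big|
\]
for $f$ supported in the unit ball. We apply this to $f=\chi(u_n)_x$ in local frames and integrate in $x$. The result is $\Lim|u_n|_{-r-1}\le C\epsilon\|\bu\|$.
\end{proof}

\section{The resolvent in the gaps}\label{sec:gaps}

By \eqref{eq:gamma} and \eqref{eq:psit}, a jet $\psi$ of degree $j$ satisfies, for every $\epsilon>0$ and $t\ge0$,
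\begin{equation}\label{eq:jets}
\|\psi^t\|_*\le Ce^{(\gamma_j^++\epsilon)t},\qquad\|\psi^{-t}\|_*\le Ce^{-(\gamma_j^--\epsilon)t}.
\end{equation}
If $\psi\in\Psi$ annihilates the polynomials of degree at most $K$, Taylor's formula gives
\begin{equation}\label{eq:rem}
\|\psi^t\|_*\le C\sup_M e^{D_t}\|J_t^{-1}\|^{K+1}\le Ce^{(\gamma_{K+1}^++\epsilon)t},\qquad t\geq0.
\end{equation}
In \eqref{eq:jets} and \eqref{eq:rem} the supports stay bounded. Let $\mathcal G=(-\Lambda',\infty)\setminus\bigcup_k[\gamma_k^-,\gamma_k^+]$.

\begin{prop}[\textbf{``gaps''}]\label{prop:gap}
For each compact $I\subset\mathcal G$ there is $c$ such that, if $\Re z\in I$ and $|\Im z|\ge c$, then $z$ is not a resonance and $\|\cR(z)\|_{1/|\Im z|}\le c$.
\end{prop}

\begin{proof}
Suppose not. Since the index is $0$, there are $z_n=a_n+i/h_n$ with $h_n\to0$ and $a_n\to a\in I$, and $u_n$ with
\[
\|u_n\|_{h_n}=1,\qquad\|(A-z_n)u_n\|_{h_n}\to0 .
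\]
The sequence is admissible and $\cL^tu_n=e^{tz_n}u_n+o(1)$. By Proposition \ref{prop:nu},
\[
\nu_\bu(\psi)=e^{-at}\nu_\bu(\psi^t)\le Ce^{-at}\|\psi^t\|_*
\]
as long as $\psi^t$ has bounded support. The equality holds for $t\ge0$, hence for all $t\in\R$ by the group property.

Let $\psi$ be a jet of degree $j\le K$. Either $a>\gamma_j^+$, and we let $t\to+\infty$, or $a<\gamma_j^-$, and we let $t\to-\infty$. In both cases $\nu_\bu(\psi)=0$ by \eqref{eq:jets}. If $\psi$ annihilates the polynomials of degree at most $K$, then $\nu_\bu(\psi)=0$ by \eqref{eq:rem}, because $a>\gamma_{K+1}^+$. Every element of $\Psi$ is a sum of terms of these two types, so $\nu_\bu=0$. Thus $\Lim|u_n|_{-r-1}=0$, which contradicts \eqref{eq:fred}.
\end{proof}

This proves item 1 of Theorem \ref{thm:main}, since there is no resonance with $\Re z>\omega$.

\begin{cor}\label{cor:poly}
Let $\Omega$ be a closed set without resonances, with real parts in a compact subset of $\mathcal G$. Then, with the exponent $N$ of \eqref{eq:scale},
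\[
\|\cR(z)\|_h\le C_\Omega\,\langle|\Im z|-1/h\rangle^N,\qquad z\in\Omega,\quad h\le h_0 .
\]
\end{cor}

\begin{proof}
Apply \eqref{eq:scale} with $h'=1/|\Im z|$ when $|\Im z|$ is large, and with $h'=h_0$ on the remaining compact part of $\Omega$.
\end{proof}

\subsection*{The space $\cH$ and the proof of item 2}

A change of norm turns these polynomial bounds into uniform ones. Write $\|\cdot\|_0$ for the norm of $\cH_{h_0}$. Let $I_j$ be the set of points of $[-\Lambda'+1/j,\omega+3]$ at distance at least $1/j$ from $\bigcup_k[\gamma_k^-,\gamma_k^+]$. Choose $c_j\ge1$ so that $\Omega_j=\{\Re z\in I_j,\ |\Im z|\ge c_j\}$ contains no resonance. We have
\begin{equation*}
\cR(z)u=\sum_{l=0}^Nz^{-l-1}A^lu+z^{-N-1}\cR(z)A^{N+1}u .
\end{equation*}
So Corollary \ref{cor:poly} gives $\int_{\Omega_j}\|\cR(z)u\|_0^2\,d^2z\le C_j\|u\|^2_{\Dom(A^{N+1})}$. Put $\delta_j=2^{-j}/(1+C_j)$. Let $\cH$ be the Hilbert space of those $u\in\cH_{h_0}$ for which
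\[
\|u\|_\cH^2=\|u\|_0^2+\sum_j\delta_j\int_{\Omega_j}\|\cR(z)u\|_0^2\,d^2z
\]
is finite. It contains $\Dom(A^{N+1})$, hence $C^\infty(M)$ and all generalized eigenvectors. An operator on $\cH_{h_0}$ that commutes with the resolvent acts on $\cH$ with no larger norm. So $\cL^t$ is a semigroup on $\cH$, strongly continuous by dominated convergence, and $A$ has the same spectrum in $\Re z>-\Lambda'$ as before. Item 2 is clear for $\Re z\ge\omega+1$.

Let $z_1\notin\bigcup_k\mathbf B_k$, with $-\Lambda<\Re z_1<\omega+1$ and $|\Im z_1|$ large. Then a disc $|z-z_1|\le2\epsilon$ lies in some $\Omega_j$, where $\epsilon$ and $j$ depend only on $\varepsilon$. By Cauchy's estimates, $\cR(z)u$ and its derivative are $O(\|u\|_\cH)$ in $\cH_{h_0}$ for $|z-z_1|\le\epsilon$. Hence the vector
\[
\cR(z)\cR(z_1)u=\frac{\cR(z)u-\cR(z_1)u}{z_1-z}
\]
has norm at most $C\|u\|_\cH$ on this smaller disc. Elsewhere its norm is at most $C\|\cR(z)u\|_0+C\|u\|_\cH\langle z-z_1\rangle^{-1}$. The function $\langle z-z_1\rangle^{-2}$ is integrable on a vertical strip, uniformly in $z_1$, and $\sum\delta_j\le1$. Therefore $\|\cR(z_1)u\|_\cH\le C\|u\|_\cH$. \qed

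\section{The Weyl law}\label{sec:weyl}

In this section $b$ is large and $h=1/b$.

\subsection{Upper bound: proof of item 3}

Let $E\subset\cH_h$ be the sum of the generalized eigenspaces with $\Re z\ge-\Lambda$ and $|\Im z-b|\le1$. Choose an orthonormal basis $(e_i)$ of $E$ in which $A$ is triangular, with diagonal entries $z_i$. Let
\[
\mathsf M=\int\vartheta(t)e^{-ibt}\cL^t\,dt,\qquad0\le\vartheta\in C_c^\infty(0,t_0),\quad\int\vartheta=1 .
\]
We take $t_0$ small, independent of $b$, so that $|\int\vartheta(t)e^{t(z_i-ib)}dt|\ge\frac12$. The operators $\mathsf M$ and $(A-ib)\mathsf M$ are uniformly bounded on $\cH_h$. Iterating \eqref{eq:LY}, we find
\[
\tfrac12e^{-j\Lambda T}\le|\langle\cL^{jT}\mathsf Me_i,e_i\rangle|\le Ce^{-j\Lambda'T}+C_j\big(|\mathsf Me_i|_{-r-1}+h\big).
\]
Fixing $j$ large gives $|\mathsf Me_i|_{-r-1}\ge c$. Since $|\mathsf Me_i|_{-r}\le C$, interpolation gives $|\mathsf Me_i|_{-r-d-1}\ge c'$.

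For given $x,x'$, the times $t\in[0,t_0]$ with $x'\in B_h(\phi_{-t}x,R')$ form a set of measure $O(h)$, because $\kappa$ is a flow box chart. Integrating \eqref{eq:local} in $t$, we get
\[
\|\chi(\mathsf Mu)_x\|_{H^{-r}}^2\le Ch^{-d}|u|_{-r}^2\le Ch^{-d}\|u\|_h^2 .
\]
So the Fourier transform of $\chi(\mathsf Mu)_x$ at $\zeta$ is a linear form in $u$ of squared norm at most $Ch^{-d}\langle\zeta\rangle^{2r}$. By Bessel's inequality,
\[
c'^2\dim E\le\sum_i|\mathsf Me_i|_{-r-d-1}^2\le Ch^{-d}\int_{\R^{2d+1}}\langle\zeta\rangle^{-2d-2}d\zeta\le Cb^d .
\]
Bounded values of $b$ are covered by discreteness. \qed

\subsection{Lower bound: proof of item 4}

The resonances do not depend on $\Lambda$, so we may assume $\gamma_k^--\varepsilon>-\Lambda$; then $k\le K$. The band is isolated. By item 1 we can therefore choose $a_-<\gamma_k^-$, $a_+>\gamma_k^+$ and $\delta>0$ such that the strips $|\Re z-a_\pm|\le2\delta$ lie in $\mathbf B_k$, have real parts in $\mathcal G$, and contain no resonance. Put $\Gamma=|a_-|+|a_+|+2\delta$. Fix $a_\infty>\max(\omega,\Gamma)$, and let $z_0=a_\infty+1+ib$.

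\paragraph{The space of complete orbits.}
Let $\Theta(t)=(a_++\delta)t$ for $t\ge0$ and $\Theta(t)=(a_--\delta)t$ for $t\le0$. Let $\cK$ be the space of maps $U:\R\to\cH_h$ with $U(t+s)=\cL^sU(t)$ for $s\ge0$ and
\[
\|U\|^2=\int_\R\|U(t)\|_h^2\,e^{-2\Theta(t)}dt<\infty .
\]
By \eqref{eq:growth}, $\|U(t)\|_h\le Ce^{\Theta(t)}\|U\|$, and $\cK$ is a Hilbert space. Translations form a strongly continuous group on $\cK$, with generator $\bA$ acting pointwise as $A$. Differentiating the norm gives $\Re\langle\bA U,U\rangle=\langle BU,U\rangle$, where $B$ is the compression to $\cK$ of the multiplication by $\Theta'$. So $\bA-B$ generates a unitary group, and
\begin{equation}\label{eq:PB}
\bA=iP+B,\qquad P=P^*,\qquad a_--\delta\le B\le a_++\delta .
\end{equation}
The map $U\mapsto U(0)$ is injective, because $\cL^t$ is injective on distributions. Hence the eigenvalues of $\bA$ are resonances in $\mathbf B_k$, with no larger multiplicity. It suffices to count them.

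Let $m=N+3$. For $f\in\cH_h$ and $a\in\{a_-,a_+,a_\infty\}$ put
\[
I_af(t)=\frac1{2\pi i}\int_{\Re z=a}e^{tz}(z_0-z)^{-m}\cR(z)f\,dz .
\]
By Corollary \ref{cor:poly} and \eqref{eq:growth},
\begin{equation}\label{eq:Ia}
\|I_af(t)\|_h+\|(A-ib)I_af(t)\|_h\le Ce^{at}\|f\|_h,\qquad t\in\R .
\end{equation}
By the residue theorem, $I_{a_\infty}f(0)=\cR(z_0)^mf$ and $(\partial_t-A)I_af(t)=\mathsf k(t)f$, where
\[
\mathsf k(t)=\frac1{2\pi i}\int_{\Re z=a}e^{tz}(z_0-z)^{-m}dz=\mathbf 1_{t<0}\,\frac{(-t)^{m-1}}{(m-1)!}\,e^{tz_0}.
\]
So each $I_af$ is an orbit for $t\ge0$, and the difference of any two is a complete orbit. Put $\Phi=I_{a_+}-I_{a_-}$. By \eqref{eq:Ia}, $\Phi$ and $(\bA-ib)\Phi$ are uniformly bounded from $\cH_h$ to $\cK$.

\begin{lem}\label{lem:schatten}
The operator $\mathbf R=(z_0-\bA)^{-1}$ lies in a Schatten class $\mathfrak S_{2L}$, with $L$ independent of $h$.
\end{lem}

\begin{proof}
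Here constants may depend on $h$. For $U\in\cK$ we have $\cR(z)U(0)=\int_0^\infty e^{-zt}U(t)dt$ on the line $\Re z=a_++2\delta$, and $\cR(z)U(0)=-\int_{-\infty}^0e^{-zt}U(t)dt$ on the line $\Re z=a_--2\delta$. Moving the two contours to these lines gives
\[
\Phi(U(0))=\mathsf k*U=\mathbf R^mU .
\]
Hence $\mathbf R^{m+1}U=\Phi(Z(0))$ with $Z=\mathbf RU$. Since $AZ=z_0Z-U$, iterating \eqref{eq:LY} towards the past gives
\[
\|Z(0)\|_h\le C\sum_{j\ge1}e^{-j\Lambda'T}\big(|Z(-jT)|_{-r-1}+|U(-jT)|_{-r-1}\big).
\]
The remainder in the iteration tends to $0$ because $a_--\delta>-\Lambda'$. The embedding $H^{-r}(M)\subset H^{-r-1}(M)$ lies in $\mathfrak S_{2d+2}$. So each term is the norm of $S_jU$ for an operator $S_j\in\mathfrak S_{2d+2}$, and these Schatten norms decay geometrically. Thus $\|Z(0)\|_h^2\le C\sum j^2\|S_jU\|^2$, and $\mathbf R^{m+1}\in\mathfrak S_{2d+2}$.

The moment inequality for semigroup generators \cite[\S II.5]{EN} reads
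\[
\|\mathbf RU\|^{m+1}\le C\|U\|^m\|\mathbf R^{m+1}U\| .
\]
By the min-max principle for singular values, $\mathbf R\in\mathfrak S_{2L}$ with $L=(d+1)(m+1)$.
\end{proof}

\begin{lem}[\textbf{``trial orbits''}]\label{lem:trial}
For $b$ large there are at least $cb^d$ vectors $U_i\in\cK$ such that
\[
\Big\|\sum c_iU_i\Big\|^2\le C\sum|c_i|^2,\qquad\|(\bA-ib)U_i\|\le C,\qquad\|U_i\|\ge c .
\]
\end{lem}

\begin{proof}
For an operator $\mathsf W$ on $L^2(\R^d)$ with Schwartz kernel, put
\[
\beta(q,p)=\Tr(\rho(q,p,0)\mathsf W)=\int e^{ip\cdot(y+q/2)}\mathsf W(y+q,y)\,dy .
\]
The map $\mathsf W\mapsto\beta$ is an isomorphism of Schwartz spaces, and $\|\beta\|_{L^2}^2=(2\pi)^d\|\mathsf W\|_{HS}^2$. By density, we can choose $\beta\in C_c^\infty$ such that $\partial_{y_1}^k\mathsf W(0,\cdot)\ne0$.

Fix a small closed disc transverse to the flow, with a continuous orthonormal frame of $E_u$. Fix a real cutoff $\vartheta_1$ with small support and $\vartheta_1(0)=1$. For $x$ in the disc define
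\[
u^x\big(\kappa_x(\sqrt h\,v,t)\big)=h^{-d/2}\beta(v)\vartheta_1(t)e^{-ibt},\qquad f^x=(z_0-A)^mu^x .
\]
These functions are supported in a flow tube of width $O(\sqrt h)$. The operator $X+ib$ only differentiates the amplitude in $t$. So $u^x$, $(A-ib)u^x$ and $f^x$ are $O(h^{-d/2})$ in $C^\infty$ in all rescaled charts. The charts that meet the tube have their centers in a set of volume $O(h^d)$. We choose $cb^d$ points $x_i$ so far apart that no $B_h(x,1)$ meets two tubes. By \eqref{eq:compare}, $\|\sum c_if^{x_i}\|_h^2\le C\sum|c_i|^2$. The vectors $U_i=\Phi f^{x_i}$ then satisfy the first two bounds.

Suppose that the third bound fails. Then there are $h_n\to0$ and $x_n\to x_0$ such that $f_n=f^{x_n}$ satisfies $\|\Phi f_n\|\to0$. The sequence $\bu=(u^{x_n})$ is admissible, and
\[
u^{x_n}=I_{a_\infty}f_n(0)=I_{a_-}f_n(0)+\Phi f_n(0)+Y_n(0),\qquad Y_n=(I_{a_\infty}-I_{a_+})f_n .
\]
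By \eqref{eq:Ia}, each term is admissible, also at any other fixed time. Let $\psi$ be a jet of degree $k$. Proposition \ref{prop:nu}, \eqref{eq:jets} and \eqref{eq:Ia} give, for $t\ge0$,
\begin{align*}
\nu_{(I_{a_-}f_n(0))}(\psi)&=\nu_{(I_{a_-}f_n(t))}(\psi^{-t})\le Ce^{(a_--\gamma_k^-+\epsilon)t},\\
\nu_{(Y_n(0))}(\psi)&=\nu_{(Y_n(-t))}(\psi^t)\le Ce^{(\gamma_k^+-a_++\epsilon)t}.
\end{align*}
Letting $t\to\infty$ shows that both quantities vanish. Since $\|\Phi f_n(0)\|_{h_n}\to0$, we conclude that $\nu_\bu(\psi)=0$.

We now compute $\nu_\bu$ directly. For compactly supported $f$, Lemma \ref{lem:chart} gives
\[
\Op(f)u^x\big(\kappa_x(\sqrt h\,v,t)\big)=h^{-d/2}e^{-ibt}\Big(\vartheta_1(t)\Tr\big(\rho(v,0)\,U_t^{-1}\hat f_{\phi_tx}U_t\,\mathsf W\big)+o(1)\Big),
\]
where $U_t$ is the unitary operator of Section \ref{sec:limit}. Integrating the square of the modulus in $(v,t)$, we get
\[
\cN_\bu(\hat f)^2=(2\pi)^d\int\vartheta_1(t)^2\,\|U_t^{-1}\hat f_{\phi_tx_0}U_t\mathsf W\|_{HS}^2\,dt .
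\]
By continuity this extends to $\hat f=\mathsf e\otimes\psi$, and then to all $\psi\in\Psi$ in the form
\[
\nu_\bu(\psi)^2=(2\pi)^d\iint\vartheta_1(t)^2e^{-2V_t(x_0)}\,\big|\psi_{x_0}^t\big(\mathsf W(\cdot,y')\big)\big|^2\,dy'\,dt .
\]
This is positive for a jet of degree $k$ with $\psi_{x_0}(\varphi)=\partial_{y_1}^k\varphi(0)$, a contradiction.
\end{proof}

\paragraph{Comparison of traces.}
Fix $\ell\ge2\Gamma$ such that $(1+2\Gamma/\ell)^{2L}\le\frac32$. Put
\[
S_\pm=\Big(1\pm\frac{\bA-ib}\ell\Big)^{-1},\qquad S^0_\pm=\Big(1\pm\frac{i(P-b)}\ell\Big)^{-1},\qquad F=(S_+S_-)^L,\qquad F^0=(S_+^0S_-^0)^L .
\]
Thus $F^0=(1+(P-b)^2/\ell^2)^{-L}$ is positive. By \eqref{eq:PB}, $\|S_\pm\|\le2$ and $S_\pm^0-S_\pm=\pm S_\pm^0BS_\pm/\ell$. By Lemma \ref{lem:schatten}, $S_\pm$ and $S^0_\pm$ lie in $\mathfrak S_{2L}$. Moreover
\[
\|S_\pm-S_\pm^0\|_{2L}\le\frac{2\Gamma}\ell\|S_\pm^0\|_{2L},\qquad\|S_\pm^0\|_{2L}^{2L}=\Tr F^0 .
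\]
H\"older's inequality for Schatten norms \cite{Si} gives $\|F-F^0\|_1\le\frac12\Tr F^0$, and so $|\Tr F|\ge\frac12\Tr F^0$.

By Lemma \ref{lem:trial} and Jensen's inequality for the spectral measure of $P$, we have $\langle F^0U_i,U_i\rangle\ge c$. The map $(c_i)\mapsto\sum c_iU_i$ is uniformly bounded, so
\[
\Tr F^0\ge C^{-1}\sum_i\langle F^0U_i,U_i\rangle\ge cb^d .
\]
Let $z_j$ be the eigenvalues of $\bA$; they satisfy $|\Re z_j|\le\ell/2$. By Lidskii's theorem \cite{Si}, the trace of $F$ is the sum of its eigenvalues. Therefore
\[
cb^d\le|\Tr F|\le\sum_j\Big|1-\frac{(z_j-ib)^2}{\ell^2}\Big|^{-L}\le C\sum_j\langle\Im z_j-b\rangle^{-2L}.
\]
Since $2L\ge d+2$, item 3 shows that the terms with $|\Im z_j-b|>\ell'$ contribute at most $Cb^d/\ell'$. We fix $\ell'$ so large that this is at most half of the left side. Each remaining term is bounded, so at least $c'b^d$ eigenvalues satisfy $|\Im z_j-b|\le\ell'$. This proves item 4 and completes the proof of Theorem \ref{thm:main}. \qed

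\end{document}
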